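# A short proof of unconditional well-posedness for the periodic KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babin, Ilyin and Titi proved that the periodic KdV equation is globally well posed in $\dot H^s$ for every $s\ge0$, with Lipschitz dependence on the data. They also proved that on bounded subsets of $L^2$ the flow is Lipschitz in $\dot H^\theta$ for $-1<\theta\le0$. We give a short, self-contained proof of these results, including uniqueness among all $L^\infty_tL^2_x$ solutions, and obtain the larger range $-2\le\theta\le1$. The only dispersive estimate is an elementary $L^4$ bound. It controls differences of solutions in $L^2$, and two identities carry this control to the other Sobolev norms.

## 1. Introduction

Functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ are real valued, and we use the measure $dx/2\pi$. Let $\dot H^s$ be the space of mean-zero distributions with finite norm
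$$\|f\|_s=\Big(\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2\Big)^{1/2}.$$
Lebesgue norms are always written $\|\cdot\|_{L^p}$. We write the KdV equation as
$$Lu=3(u^2)_x,\qquad L=\partial_t-\partial_x^3. \tag{1}$$
Multiplying the unknown by $6$ gives the form $u_t=uu_x+u_{xxx}$ used in [BIT].

A *weak solution* on a compact interval $I$ is any $u\in L^\infty(I;\dot H^0)$ satisfying (1) in distributions. This is equivalent to [BIT, Definition 3.1]. Such a solution is weakly continuous in time (see §2), so $u(t)$ is defined for every $t\in I$.

**Theorem.**

**(a)** *Two weak solutions on $I$ that agree at one time coincide.*

**(b)** *For every $s\ge0$ and $u_0\in\dot H^s$ there is a solution $u\in C(\mathbb R;\dot H^s)$ with $u(0)=u_0$. It satisfies $\|u(t)\|_0=\|u_0\|_0$.*

**(c)** *Let $n\ge0$ be an integer, and let $u,v$ be the solutions with data satisfying $\|u_0\|_n,\|v_0\|_n\le M$. For every real $s\in[-n-2,\,n+1]$,*
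$$\|u(t)-v(t)\|_s\le C(n,M,T)\,\|u_0-v_0\|_s,\qquad |t|\le T.$$
*For $n=0$ the constant can be taken of the form $C(M)^{1+T}$.*

This contains the main results of [BIT], namely Theorems 5.1 and 6.3–6.5 there. The choice $n=\lfloor s\rfloor$ gives Lipschitz dependence on bounded subsets of $\dot H^s$ for every $s\ge0$. The choice $n=0$ gives a constant that is exponential in time and involves only the $L^2$ norms of the data. That bound is stated in [BIT] for $-1<s<1/2$. Here it holds for $-2\le s\le1$.

### Previous results and proofs

Bourgain [B] proved global well-posedness for $s\ge0$ using Fourier restriction spaces. This was extended to $s\ge-1/2$ in [KPV, CKSTT], and by integrable methods to $s\ge-1$ in [KT, KV]. In these works uniqueness holds in an auxiliary space or among limits of smooth solutions.

The proof in [BIT] uses no auxiliary space, and Kwon and Oh [KO] pointed out that it therefore gives unconditional uniqueness. It integrates by parts in time twice in Fourier variables, and estimates the resulting bilinear, trilinear and quadrilinear operators in Sobolev spaces.

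This normal form method has since been streamlined. A frequency splitting avoids the operator inversion in [BIT] (see [KO, GST]), and the variant in [GLLO] needs no splitting parameter. See [ET2] for a textbook account, [K] for an abstract framework, and [GOSW] for a recent stochastic version. A second approach to unconditional uniqueness first places weak solutions in Fourier restriction spaces. It is due to Zhou [Zh] on the line and was developed, using dyadic decompositions, in [MV, MZ].

### What is new

The main observation is that **Zygmund's $L^4$ estimate survives a forcing term that is merely integrable in $x$**, provided the solution is already bounded in $L^2$ (Lemma 1). One substitution produces exactly such a forcing term. Hence every weak solution lies in $L^4_{t,x}$, and Hölder's inequality closes the $L^2$ estimate for differences.

The second observation is that no further dispersive estimate is needed for $s\neq0$. For the linearized equation, one identity exchanges $s$ with $-1-s$, and another raises $s$ by two.

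| Step | In [BIT] | Here |
|---|---|---|
| Cubic terms | Second normal form and multilinear operator bounds | Lemma 1 and Hölder's inequality |
| Small factor | High/low frequency splitting and a third form of the equation | Cauchy–Schwarz in time |
| Undoing the substitution | Fredholm theory and a boundary value problem | Formula (7) |
| Other Sobolev norms | Multilinear bounds for several ranges of $s$ | Two identities and interpolation |

Unlike the later normal form proofs, ours derives no quartic equation and estimates no multilinear Fourier multiplier operator. Unlike the second approach, it uses no restriction spaces or dyadic decompositions. No result about KdV is assumed. To our knowledge this proof, and the range in (c), are new.

Several ingredients are old. The count in Lemma 1 goes back to Zygmund [Zy] and, for the Airy equation, Bourgain [B]. Our substitution is the first normal form of [BIT] written in physical space. As noted there, it is a linearized Miura map. A single normal form was combined with restriction spaces in [ET1, Oh]. Lemma 4 expresses the invariance of the symplectic form [G] and Lenard's recursion [GGKM, Ol]. Deducing difference bounds from the linearized equation is a standard device; see for example [IT]. Lenard's recursion is special to KdV, and [BIT] deliberately avoids such structure. We verify it directly, and do not use it for uniqueness or for the $L^2$ Lipschitz bound.

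## 2. The Airy operator

Write $\langle f\rangle$ for the mean of $f$ over $\mathbb T$, and put $\mathbb Pf=f-\langle f\rangle$. Since $\sum_{k\ne0}k^{-2}=\pi^2/3<4$,
$$\|\mathbb Pf\|_{L^\infty}\le2\|f_x\|_{L^2},\qquad \|\mathbb Pf\|_{-1}\le2\|f\|_{L^1}. \tag{2}$$
Throughout, $A$ and $W$ denote the mean-zero primitives in $x$ of mean-zero functions $a$ and $w$. If $Lw=f_x$, then $LW=\mathbb Pf$.

Suppose $z\in L^\infty(I;L^2)$ and $Lz=f+g_x$ with $f,g\in L^\infty(I;L^1)$. Then
$$c_k(t)=e^{ik^3t}\hat z(t,k)\quad\text{satisfies}\quad c_k'(t)=e^{ik^3t}\widehat{Lz}(t,k). \tag{3}$$
After a change on a null set of times, each $c_k$ is Lipschitz and $z$ is weakly continuous in $L^2$. We always use this representative.

Leibniz's rule gives
$$L(fg)=g\,Lf+f\,Lg-3(f_xg_x)_x. \tag{4}$$
This remains true if $f,g\in L^\infty(I;H^1)$ and $Lf,Lg\in L^\infty(I;L^1)$. Indeed, it holds for the Fejér means $f^N,g^N$ in $x$, which are trigonometric polynomials with Lipschitz coefficients. For almost every $t$ we have $f^N\to f$ in $H^1\subset L^\infty$ and $Lf^N\to Lf$ in $L^1$, with uniform bounds, and likewise for $g$. So each term of (4) converges in distributions.

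**Lemma 1.** *Let $|I|\le1$. If $\|z(t)\|_{L^2}\le R$ and $\|Lz(t)\|_{L^1}\le R$ for almost every $t\in I$, then $\|z\|_{L^4(I\times\mathbb T)}\le2R$.*

*Proof.* By (3), $\sum_k|c_k|^2\le R^2$ and $|c_k'|\le R$. We use only these two bounds. They survive truncation to $|k|\le N$, so by Fatou's lemma we may assume that only finitely many $c_k$ are nonzero. Then
$$\int_I\langle z^4\rangle\,dt=\sum_{k_1+k_2+k_3+k_4=0}\ \int_Ie^{i\Phi t}c_{k_1}c_{k_2}c_{k_3}c_{k_4}\,dt,$$
where
$$\Phi=-(k_1^3+k_2^3+k_3^3+k_4^3)=3(k_1+k_2)(k_2+k_3)(k_3+k_1).$$
If $\Phi=0$, the four frequencies form two opposite pairs. These terms contribute at most $3R^4$.

The three sums $k_1+k_2$, $k_2+k_3$, $k_3+k_1$ determine the frequencies, so
$$\sum_{\Phi\ne0}\Phi^{-2}\le\tfrac19(\pi^2/3)^3<4.$$
Integrate the terms with $\Phi\ne0$ by parts in $t$. This gives two boundary sums and four sums containing a derivative. By symmetry we may put the derivative on $c_{k_4}$. Since $|c_{k_4}|,|c_{k_4}'|\le R$, Cauchy–Schwarz bounds each of the six sums by
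$$R\,\sup_{t\in I}\sum_{\Phi\ne0}\frac{|c_{k_1}c_{k_2}c_{k_3}|}{|\Phi|}\le R^4\Big(\sum_{\Phi\ne0}\Phi^{-2}\Big)^{1/2}\le2R^4.$$
The total is at most $15R^4\le(2R)^4$. ∎

## 3. The $L^2$ estimate and uniqueness

**Proposition 2.** *Let $u,v$ be weak solutions on $I$ with $\|u(t)\|_0,\|v(t)\|_0\le M$, and put $a=u+v$. If $w\in L^\infty(I;\dot H^0)$ solves $Lw=3(aw)_x$, then*
$$\|w(t)\|_0\le C(M)^{1+|t-t'|}\,\|w(t')\|_0,\qquad t,t'\in I.$$

*Proof.* Implicit constants depend only on $M$. Work on a compact interval $J\subset I$ of length $\delta\le1$, and let $R=\sup_J\|w(t)\|_0$. By (2), $|A|\lesssim1$ and $|W|\lesssim R$. Put
$$z=w+AW.$$
Like $w$, this function is weakly continuous in time. We have $LA=3\mathbb P(u^2+v^2)$ and $LW=3\mathbb P(aw)$. When (4) is applied to $AW$, its last term cancels $Lw$, leaving
$$Lz=3W\,\mathbb P(u^2+v^2)+3A\,\mathbb P(aw). \tag{5}$$
We use this identity twice.

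First, it gives $\|Lz(t)\|_{L^1}\lesssim R$. Also $\|z(t)\|_{L^2}\lesssim R$ and $|z-w|\lesssim R$. Lemma 1 therefore yields
$$\|w\|_{L^4(J\times\mathbb T)}\lesssim R.$$
The triples $(u,0,u)$ and $(v,0,v)$ satisfy the same hypotheses as $(u,v,w)$. Hence $\|u\|_{L^4(J\times\mathbb T)}+\|v\|_{L^4(J\times\mathbb T)}\lesssim1$ as well.

Second, with these bounds, (5) and Hölder's inequality give $\|Lz\|_{L^2(J\times\mathbb T)}\lesssim R$. Integrating (3), we obtain for $t,t'\in J$
$$\|z(t)\|_{L^2}\le\|z(t')\|_{L^2}+\int_J\|Lz(\tau)\|_{L^2}\,d\tau\lesssim\|w(t')\|_0+\delta^{1/2}R. \tag{6}$$

It remains to recover $w$ from $z$. At a fixed time, $W$ is real, continuous and of mean zero, so it vanishes at some $x_0$. Since $W_x+AW=z$,
$$W(x)=\int_{x_0}^x\exp\Big(-\int_y^xA\Big)z(y)\,dy,\qquad x_0\le x\le x_0+2\pi. \tag{7}$$
Thus $\|W\|_{L^\infty}\lesssim\|z\|_{L^2}$, and so $\|w\|_0=\|z-AW\|_{L^2}\lesssim\|z\|_{L^2}$.

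Now (6) gives $R\lesssim\|w(t')\|_0+\delta^{1/2}R$. Since $R$ is finite, $R\lesssim\|w(t')\|_0$ whenever $\delta\le\delta_0(M)$. Iterating over consecutive intervals finishes the proof. ∎

The difference $w=u-v$ solves $Lw=3(aw)_x$. **This proves part (a)**, together with the $L^2$ Lipschitz bound for arbitrary weak solutions.

## 4. The linearized equation

In this section $u$ is a smooth solution of (1), and all solutions have mean zero. Multiplying (1) by $u$ shows that $\|u(t)\|_0$ is constant. The linearized equation is
$$Lw=6(uw)_x. \tag{8}$$
It is the equation of Proposition 2 with $v=u$, and $w=u_x$ is one of its solutions.

We first record the classical energy construction of smooth solutions, which does not use dispersion.

**Lemma 3.** *For smooth mean-zero $u_0$, equation (1) has a smooth solution for $|t|\le c/(1+\|u_0\|_2)$, where $c>0$ is absolute. If $u$ is smooth on $I\times\mathbb T$, then (8) has a smooth solution on $I$ with any prescribed smooth mean-zero value at any one time.*

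*Proof.* Project the equation and the datum onto the frequencies $0<|k|\le N$. This gives an ODE. In computing the time derivative of $\|\cdot\|_j^2$, the term $\partial_x^3$ drops out. Expand the other term by Leibniz's rule and integrate its top-order part by parts.

For (1) and integers $j\ge2$, the result is a linear combination of the terms $\langle\partial_x^lu\;\partial_x^{j+1-l}u\;\partial_x^ju\rangle$ with $1\le l\le j-1$. By (2) and the log-convexity of Sobolev norms, each has absolute value at most
$$2\|u\|_{l+1}\|u\|_{j+1-l}\|u\|_j\le2\|u\|_2\|u\|_j^2.$$
For (8), bound the derivatives of $u$ in $L^\infty$. The solutions of the two ODEs thus satisfy, respectively,
$$\Big|\frac d{dt}\|u\|_j^2\Big|\le C_j\|u\|_2\|u\|_j^2,\qquad \Big|\frac d{dt}\|w\|_j^2\Big|\le C_j\|u\|_{C^{j+1}}\|w\|_j^2.$$
The first inequality with $j=2$ controls $\|u\|_2$ on the stated interval. Gronwall's inequality then bounds all Sobolev norms in both problems, uniformly in $N$, and the equations bound the time derivatives. By Arzelà–Ascoli, a subsequence converges to a smooth solution. ∎

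**Lemma 4.** *Let $w$ be a smooth solution of (8).*

*(i) If $q$ is smooth, has mean zero and solves $Lq=(6uq+f)_x$, then $\frac d{dt}\langle qW\rangle=-\langle fw\rangle$.*

*(ii) The function $\mathcal Rw=w_{xx}+2(uW)_x+2\mathbb P(uw)$ also solves (8).*

*Proof.* We have $LW=6\mathbb P(uw)$. Taking the mean in (4) gives (i):
$$\frac d{dt}\langle qW\rangle=\langle W\,Lq\rangle+\langle q\,LW\rangle=-\langle(6uq+f)w\rangle+6\langle quw\rangle=-\langle fw\rangle.$$
For (ii), equations (1), (4) and (8) give
$$\begin{aligned}
L(w_x)&=6(uw)_{xx},\\
L(uW)&=6uu_xW+6u\,\mathbb P(uw)-3(u_xw)_x,\\
L\mathbb P(uw)=\mathbb PL(uw)&=(6u^2w-3u_xw_x)_x.
\end{aligned}$$
Hence $L\mathcal Rw$ is the $x$-derivative of
$$6\big[(uw)_{xx}-(u_xw)_x-u_xw_x\big]+12u\big[u_xW+uw+\mathbb P(uw)\big].$$
The first bracket is $uw_{xx}$ and the second is $(uW)_x+\mathbb P(uw)$. So the whole expression equals $6u\,\mathcal Rw$. ∎

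**Proposition 5.** *Let $n\ge0$ be an integer. Let $u$ be a smooth solution on $I$, where $0\in I\subset[-T,T]$, with $\|u(0)\|_n\le M$. For $-n-2\le s\le n+1$, every smooth solution of (8) satisfies*
$$\|w(t)\|_s\le C(n,M,T)\,\|w(t')\|_s,\qquad t,t'\in I.$$

*Proof.* Call this estimate $E(s)$. Implicit constants depend only on $n,M,T$. Proposition 2 gives $E(0)$.

*Step 1: $E(s)$ implies $E(-1-s)$.* Let $q$ be a smooth solution of (8), and let $g$ be smooth with mean zero. By Lemma 3 there is a solution $w$ of (8) with $W(t)=g$. Lemma 4(i) with $f=0$, followed by $E(s)$, gives
$$|\langle q(t)g\rangle|=|\langle q(t')W(t')\rangle|\le\|q(t')\|_{-1-s}\|w(t')\|_s\lesssim\|q(t')\|_{-1-s}\|g\|_{s+1}.$$
Taking the supremum over $\|g\|_{s+1}\le1$ proves the claim. In particular, $E(-1)$ holds.

*Step 2: for integers $0\le j\le n$, $E(j-1)$ and $E(j)$ imply $E(j+1)$.* Applying $E(j-1)$ to $u_x$ gives $\|u(t)\|_j\lesssim1$ on $I$. Therefore, at each time,
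$$\|\mathcal Rw-w_{xx}\|_{j-1}\lesssim\|u\|_j\|w\|_j\lesssim\|w\|_j.$$
The first inequality follows from (2) when $j=0$, and from the algebra property of $H^j$ when $j\ge1$. By Lemma 4(ii) we may apply $E(j-1)$ to $\mathcal Rw$. Together with $E(j)$ for $w$, this gives
$$\begin{aligned}
\|w(t)\|_{j+1}&\lesssim\|\mathcal Rw(t)\|_{j-1}+\|w(t)\|_j\\
&\lesssim\|\mathcal Rw(t')\|_{j-1}+\|w(t')\|_j\lesssim\|w(t')\|_{j+1}.
\end{aligned}$$

Induction gives $E(n+1)$, and Step 1 then gives $E(-n-2)$. So the linear map $w(t')\mapsto w(t)$, defined on all smooth mean-zero functions, extends boundedly to $\dot H^{n+1}$ and to $\dot H^{-n-2}$. Interpolation gives the exponents in between. ∎

## 5. Proof of (b) and (c)

**Smooth solutions are global.** Apply Proposition 5 with $n=0$, $s=1$ and $w=u_x$. It gives $\|u(t)\|_2\le C(\|u_0\|_0,T)\|u_0\|_2$ for $|t|\le T$, as long as the smooth solution exists. By Lemma 3 and uniqueness, the solution extends to all times.

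**Part (c) for smooth data.** Put $h=v_0-u_0$. For $0\le\lambda\le1$, let $u^\lambda$ be the solution with datum $u_0+\lambda h$, whose $\dot H^n$ norm is at most $M$. Fix $|t|\le T$ and a smooth mean-zero $g$, and set $\varphi(\lambda)=\langle u^\lambda(t)g\rangle$.

For fixed $\lambda$, let $w$ solve (8) with coefficient $u^\lambda$ and with $W(t)=g$. The difference $q=u^\mu-u^\lambda$ solves $Lq=(6u^\lambda q+3q^2)_x$. By Lemma 4(i),
$$\varphi(\mu)-\varphi(\lambda)=(\mu-\lambda)\langle hW(0)\rangle-3\int_0^t\langle q^2w\rangle\,d\tau.$$
Since $w$ is bounded, Proposition 2 shows that the integral is $O(|\mu-\lambda|^2)$. Hence $\varphi'(\lambda)=\langle hW(0)\rangle$. The exponent $-1-s$ also lies in $[-n-2,n+1]$, so Proposition 5 gives
$$|\varphi'(\lambda)|\le\|h\|_s\|w(0)\|_{-1-s}\le C(n,M,T)\|h\|_s\|g\|_{-s}.$$
By the mean value theorem, $\varphi(1)-\varphi(0)=\langle(v(t)-u(t))g\rangle$ obeys the same bound. Taking the supremum over $\|g\|_{-s}\le1$ proves the estimate in (c).

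**General data.** Let $u_0\in\dot H^s$ with $s\ge0$. Let $u^N$ be the smooth solution whose datum is the truncation of $u_0$ to $|k|\le N$. Truncation does not increase any Sobolev norm. By the estimate just proved, with $n=\lfloor s\rfloor$, the sequence $u^N$ is Cauchy in $C([-T,T];\dot H^s)$ for every $T$. Its limit $u$ has datum $u_0$ and constant $L^2$ norm. It solves (1) because $(u^N)^2\to u^2$ in $C([-T,T];L^1)$. This proves (b).

For data and $s$ as in (c), the same approximations satisfy
$$\|u^N(t)-v^N(t)\|_s\le C(n,M,T)\|u_0-v_0\|_s.$$
Each Fourier coefficient converges as $N\to\infty$, so Fatou's lemma gives the estimate for $u-v$.

Finally, when $n=0$ the hypothesis of (c) holds at every time with the same $M$, by conservation of the $L^2$ norm. Iterating the estimate with $T=1$ gives the constant $C(M)^{1+T}$. ∎
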